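\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\def\A{\mathbf{A}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\N{\mathrm{N}}
\def\fp{\mathfrak{p}}
\def\cO{\mathcal{O}}
\def\sL{\mathscr{L}}
\def\sR{\mathscr{R}}
\def\sG{\mathscr{G}}
\def\bN{\overline{N}}
\def\bn{\overline{n}}

\begin{document}

\title{On the Adjoint $\sL$-invariant and Gross's Regulator}
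\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Hida, the adjoint $\sL$-invariant of an ordinary Hilbert modular form is the Jacobian determinant of its $U_\fp$-eigenvalues with respect to the weight. We prove a trace formula for this Jacobian whose geometric side is a finite sum of Gross regulators of CM quadratic extensions. It expresses the $\sL$-invariant of an individual quaternionic form as an explicit limit of sums of determinants of logarithms of algebraic numbers. The formula holds for any number of primes above $p$, in finite slope, and for every definite reductive group that is split above $p$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a totally real field and $p$ a prime. Let $\fp_1,\dots,\fp_r$ be the primes of $F$ above $p$, with ramification indices $e_1,\dots,e_r$. Put $F_p=\prod_i F_{\fp_i}$ and let $\cO_p$ be its ring of integers. For $y=(y_i)\in F_p^*$ write
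\[
o_i(y)=\ord_{\fp_i}(y_i),\qquad \ell_i(y)=\log_p \N_{F_{\fp_i}/\Q_p}(y_i),
\]
where $\log_p p=0$. The subject of this paper is a relation between two $r\times r$ determinants from the theory of trivial zeros.

The first is due to Gross \cite{gross}. Let $H/F$ be a CM quadratic extension in which every $\fp_i$ splits, and let $\chi_H$ be its quadratic character. A choice of a prime of $H$ above each $\fp_i$ gives an embedding $H\to F_p$. The $p$-units of $H$ of relative norm $1$ form a group of rank $r$. If $u_1,\dots,u_r$ are independent elements of this group, Gross's regulator is
\begin{equation}\label{e:gross}
\sR_p(H)=\frac{\det(-\ell_i(u_k))}{\det(o_i(u_k))}\in\Q_p .
\end{equation}

The second is due to Hida. Let $\pi$ be a Hilbert eigenform of finite slope with trivial central character. We regard its weight as a character $\kappa$ of $\cO_p^*$; for classical weight $(k_\sigma)$ this is $y\mapsto\prod_\sigma\sigma(y)^{k_\sigma/2-1}$, up to a character of finite order. Suppose that $\pi$ moves in a family over the weights $\kappa\cdot\exp(s_1\ell_1+\dots+s_r\ell_r)$. Let $\alpha_i(s)$ be the eigenvalue on this family of the Hecke operator attached to $\diag(p,1)\in\mathrm{PGL}_2(F_{\fp_i})$. Put $\alpha_\pi=\prod_i\alpha_i(0)$ and
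\begin{equation}\label{e:hida}
\sL(\pi)=\det\left(\frac{1}{e_i\alpha_i}\frac{\partial\alpha_i}{\partial s_j}\right)_{i,j=1,\dots,r}\bigg|_{s=0}.
\end{equation}
For nearly ordinary $\pi$, and under hypotheses on the associated Galois representation, Hida \cite{hidaimrn}, \cite{hidabook} identified (\ref{e:hida}), up to a normalizing constant, with the $\sL$-invariant that Greenberg \cite{greenberg} attaches to the adjoint of $\pi$. See \cite{mok} for finite slope over $\Q$, and \cite{rosso} for the connection with $p$-adic $L$-functions.

Unlike (\ref{e:gross}), the expression (\ref{e:hida}) is not a closed formula. The adjoint $\sL$-invariant can be written in terms of logarithms in two situations. For CM forms it is essentially Gross's regulator. For elliptic curves with split multiplicative reduction above $p$ it is given by the Tate periods \cite{hidatate}. For other forms it has, to our knowledge, been accessible only by constructing the family and differentiating, as is done for $F=\Q$ in \cite{dhhjpr}. We give a general formula.

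Let $D$ be a totally definite quaternion algebra over $F$ that is split above $p$, and let $G=D^*/F^*$. Let $\A^p$ denote the finite adeles of $F$ away from $p$. Fix a tame level $K\subset G(\A^p)$ and an element $f$ of its Hecke algebra. For each system of eigenvalues $\pi$ of finite slope in the overconvergent forms on $G$ of weight $\kappa$ and tame level $K$, let $M_\pi$ be the generalized eigenspace. The invariant $\sL(\pi)$ is defined when $\pi$ is \emph{\'etale} in the sense of \S\ref{s:general}. This holds whenever the eigenvariety is \'etale over weight space at $\pi$.

For $n\ge1$, consider the elements $a\in F$ such that
\begin{equation}\label{e:a}
p^na\in\cO_p^*,\qquad 4-a^2\text{ is totally positive.}
\end{equation}
For such an $a$, let $\varepsilon_a$ be the root of $X^2-aX+1$ in $p^n\cO_p^*$. Then $H_a=F(\varepsilon_a)$ is a CM field in which every $\fp_i$ splits. Let $O_a(f)$ be the orbital integral of $f$ at $1+\varepsilon_a$, normalized as in \S\ref{s:hilbert}; it is $0$ if $H_a$ does not embed in $D$. Define the finite sum
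\begin{equation}\label{e:cn}
c_n(f)=2^{1-[F:\Q]}\sum_{a}O_a(f)\,\frac{\kappa(p^n/\varepsilon_a)}{\N_{F_p/\Q_p}(1-\varepsilon_a)}\,L(\chi_{H_a},0)\,\sR_p(H_a).
\end{equation}

\begin{ithm}\label{t:hilbert}
The series $\sum_{n\ge1}c_n(f)z^n$ is a quotient of two $p$-adic entire functions. Let $\rho>0$, and suppose that every $\pi$ with $|\alpha_\pi|\ge\rho$ and $fM_\pi\ne0$ is \'etale. Summing over these $\pi$, we have
\[
c_n(f)=\sum_\pi\tr(f\mid M_\pi)\,\alpha_\pi^n\,\sL(\pi)+o(\rho^n)\qquad\text{as }n\to\infty.
\]
\end{ithm}

In particular, suppose that $\pi$ is \'etale, that $f$ acts as the identity on $M_\pi$, and that $f$ kills every other $M_{\pi'}$ with $|\alpha_{\pi'}|\ge|\alpha_\pi|$. Then
\begin{equation}\label{e:limit}
\sL(\pi)=\frac{1}{\dim M_\pi}\,\lim_{n\to\infty}\frac{c_n(f)}{\alpha_\pi^{n}}.
\end{equation}
By Hida theory \cite{hidano} and strong multiplicity one, this applies to the nearly ordinary classical cusp forms that occur on $G$. Corollary~\ref{c:single} below gives such a formula for every \'etale $\pi$.

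The sum (\ref{e:cn}) is simplest when $F$ has even degree and narrow class number one, $D$ is split at all finite places, and $f$ is the identity of the Hecke algebra of level one. In that case
\begin{equation}\label{e:levelone}
c_n(f)=\frac12\sum_{b}\mathfrak{h}(b)\,\frac{\kappa(\mu_b^2)}{\N_{F_p/\Q_p}(1-p^n\mu_b^{-2})}\,\sR_p(F(\mu_b)).
\end{equation}
Here $b$ runs over the elements of $\cO_F$ prime to $p$ with $4p^n-b^2$ totally positive, and $\mu_b\in\cO_p^*$ is the unit root of $X^2-bX+p^n$. The weight $\mathfrak{h}(b)$ is the sum of $h(\cO)/[\cO^*:\cO_F^*]$ over the orders $\cO$ containing $\cO_F[\mu_b]$.

If the factors $\sR_p$ and $\sL(\pi)$ are deleted, Theorem~\ref{t:hilbert} becomes a $p$-adic Eichler--Selberg formula of the kind discovered by Koike \cite{koike}; see also \cite[\S2]{bp}, \cite{mahnkopf} and \cite{urban}. When $r=1$ and $f$ is the identity, the theorem amounts to the derivative of that formula with respect to the weight. For $r\ge2$ differentiation no longer yields it. Derivatives of the term indexed by $a$ involve only the logarithms of the single number $\varepsilon_a$. The regulator $\sR_p(H_a)$ involves $r$ independent $p$-units, and these do not appear in Koike's formula.

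\begin{remark}
The Gross--Stark conjecture, proved by Dasgupta, Kakde and Ventullo \cite[Theorem 1]{dkv}, states for our fields $H$ that
\[
L(\chi_H,0)\,\sR_p(H)=L_p^{(r)}(\chi_H\omega,0)/r!,
\]
where $L_p$ is the Deligne--Ribet $p$-adic $L$-function and $\omega$ is the Teichm\"uller character. So (\ref{e:limit}) also computes $\sL(\pi)$ from $r$-th derivatives of abelian $p$-adic $L$-functions at their trivial zeros.
\end{remark}

\begin{remark}
We prove no non-vanishing statement. Gross's conjecture that $\sR_p(H)\ne0$ remains open, as does Hida's conjecture that (\ref{e:hida}) is not identically zero on a nearly ordinary family.
\end{remark}

\subsection{The Formula for Definite Groups}\label{s:general}

Theorem~\ref{t:hilbert} is a special case of a formula that covers all minors of the Jacobian matrix and all definite groups. Let $G$ be a connected reductive group over $F$ such that $G(F\otimes\R)$ is compact and $G$ is split at each $\fp_i$. Fix a split reductive model over $\cO_p$, with a split maximal torus and a set of positive roots. Let $T$ and $T_0$ be the groups of $F_p$-points and $\cO_p$-points of the torus. Put
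\begin{align*}
T^+&=\{t\in T:\nu(t)\in\cO_p\text{ for all roots }\nu>0\},\\
T^{++}&=\{t\in T:\nu(t)\in p\cO_p\text{ for all roots }\nu>0\},\\
\Delta(t)&=\textstyle\prod_{\nu>0}\N_{F_p/\Q_p}(1-\nu(t)).
\end{align*}
Let $E$ be a complete valued field containing $\Q_p$, which we replace by a finite extension whenever eigenvalues require it. We fix
\begin{itemize}
\item a continuous character $\kappa\colon T_0\to E^*$;
\item continuous homomorphisms $\lambda_1,\dots,\lambda_d\colon T_0\to E$;
\item elements $t_1,\dots,t_d\in T$;
\item a compact open subgroup $K=\prod_vK_v$ of $G(\A^p)$.
\end{itemize}
All Haar measures give compact open subgroups rational volume, and $\vol(T_0)=1$. We now describe two ways of extending the $\lambda_j$ from $T_0$ to $T$.

\medskip
\noindent\emph{Eigenforms.} Let $A=E[s_1,\dots,s_d]/(s_1,\dots,s_d)^2$ and $\tilde\kappa=\kappa\cdot(1+\sum_js_j\lambda_j)$. Let $M$ and $\tilde M$ be the spaces of overconvergent forms of tame level $K$ and weights $\kappa$ and $\tilde\kappa$, recalled in \S\ref{s:forms}. The operators $U_t$ for $t\in T^+$ act on both spaces. So do the spherical Hecke operators at the places where $K_v$ is hyperspecial.

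Let $\pi$ be a system of eigenvalues of these operators in $M$, and let $\delta_\pi(t)$ be the eigenvalue of $U_t$. We always assume that $\pi$ has finite slope, meaning that every $\delta_\pi(t)$ is nonzero. Then $\delta_\pi$ extends to a character of $T$, and $T$ acts on the finite-dimensional generalized eigenspaces $M_\pi$ and $\tilde M_\pi$. We define homomorphisms $\lambda_j^\pi\colon T\to E$ extending $\lambda_j$ in two cases.
\begin{itemize}
\item We say that $\pi$ is \emph{\'etale} if each $t\in T$ acts on $\tilde M_\pi$ by a scalar in $A$. We write this scalar as $\delta_\pi(t)(1+\sum_js_j\lambda^\pi_j(t))$.
\item We say that $\kappa$ is \emph{generic} if $E$ is equipped with continuous derivations $\partial_j$ such that $\partial_j\kappa=\lambda_j\kappa$. Then for every $\pi$ we put $\lambda_j^\pi=\partial_j\delta_\pi/\delta_\pi$.
\end{itemize}
The second case occurs when $\kappa$ is the tautological character over a small polydisc in weight space, and $E$ is the completion of the function field of the polydisc for the Gauss norm. It gives a formula for families with no \'etaleness hypothesis. In both cases we put
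\[
\Reg(\pi)=\det(\lambda_j^\pi(t_i))_{i,j=1,\dots,d}.
\]

\noindent\emph{Conjugacy classes.} Let $u\in T^{++}$. Let $\mathcal{C}(u)$ be the set of conjugacy classes of elements $\gamma\in G(F)$ for which there is an $\eta\in G(F_p)$ with $\gamma_p:=\eta^{-1}\gamma\eta\in uT_0$. Every positive root has positive valuation on $\gamma_p$, at each $\fp_i$. It follows that $\gamma_p$ is determined by $\gamma$, that the centralizer $S$ of $\gamma$ is a maximal torus, and that $\eta$ is unique up to $T$. Thus $S(F_p)$ is canonically identified with $T$.

Let $\Gamma_S$ be the group of $p$-units of $S$, i.e.\ the intersection of $S(F)$ with the maximal compact subgroup of $S(\A^p)$. Since $S(F\otimes\R)$ is compact, $\Gamma_S$ is discrete and cocompact in $T$. So $\Gamma_S\cap T_0$ and $T/\Gamma_ST_0$ are finite. Hence $\lambda_j$ has a unique extension to a homomorphism $\lambda_j^\gamma\colon T\to E$ that vanishes on $\Gamma_S$. We put
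\[
\Reg(\gamma)=\det(\lambda_j^\gamma(t_i))_{i,j=1,\dots,d}.
\]

Let $\mathcal{H}$ be the algebra of compactly supported $K$-biinvariant functions $G(\A^p)\to E$. For $f\in\mathcal{H}$ let $O_\gamma(f)=\int_{S(\A^p)\backslash G(\A^p)}f(x^{-1}\gamma x)\,dx$. With $\A=F_p\times\A^p$, define
\[
\sG(u,f)=\sum_{\gamma\in\mathcal{C}(u)}\vol(S(F)\backslash S(\A))\,O_\gamma(f)\,\frac{\kappa(u/\gamma_p)}{\Delta(\gamma_p)}\,\Reg(\gamma).
\]
We will see that this sum is finite. More generally, for $\xi=\sum_kv_k\otimes f_k\in E[T]\otimes\mathcal{H}$ with $v_k\in T$, and for large $n$, put $\sG(u^n,\xi)=\sum_k\sG(v_ku^n,f_k)$.

\begin{ithm}\label{t:main}
Let $u\in T^{++}$ and $\xi\in E[T]\otimes\mathcal{H}$.
\begin{enumerate}
\item The series $\sum_{n\gg0}\sG(u^n,\xi)z^n$ is a quotient of two entire functions.
\item Let $\rho>0$, and let $\Pi$ be the finite set of $\pi$ with $|\delta_\pi(u)|\ge\rho$ and $\xi M_\pi\ne0$. Suppose that every $\pi\in\Pi$ is \'etale, or that $\kappa$ is generic. Then as $n\to\infty$,
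\[
\sG(u^n,\xi)=\sum_{\pi\in\Pi}\tr(\xi\mid M_\pi)\,\delta_\pi(u)^n\,\Reg(\pi)+o(\rho^n).
\]
\end{enumerate}
\end{ithm}

For any $\pi$, the Chinese remainder theorem provides a $\xi$ that is the identity on $M_\pi$ and kills every other $M_{\pi'}$ with $|\delta_{\pi'}(u)|\ge|\delta_\pi(u)|$. Taking $\rho=|\delta_\pi(u)|$ gives the following.

\begin{icor}\label{c:single}
Suppose that $\pi$ is \'etale or that $\kappa$ is generic, and choose $\xi$ as above. Then
\[
\Reg(\pi)=\frac{1}{\dim M_\pi}\,\lim_{n\to\infty}\frac{\sG(u^n,\xi)}{\delta_\pi(u)^n}.
\]
\end{icor}

\subsection{Outline of the Proof}

A trivialization $\tilde M\cong M\otimes A$ lets us differentiate the Hecke operators with respect to the weight. Write $D_j(i)$ for the derivative of $U_{t_i}$ with respect to $s_j$. For a compact Hecke operator $V$, we compute
\[
\Phi(V)=\sum_{\sigma\in S_d}\sgn(\sigma)\tr\big(D_1(\sigma(1))\cdots D_d(\sigma(d))\,V\big)
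\]
in two ways. The operators $D_j(i)$ do not commute, and they depend on the trivialization. In \S\ref{s:alt} we show that $\Phi(V)$ does not depend on it. A trivialization adapted to the eigenforms then gives the spectral side.

For the geometric side we use a trivialization in which each product of the $D_j(i)$ is a Hecke operator twisted by an explicit weight function (\S\ref{s:forms}). Its trace is a sum over fixed points (\S\ref{s:fixed}). The weight of a single fixed point depends on our choices. However, the fixed points fall into compact $T$-orbits whose stabilizers are groups of $p$-units. The average of the weight over such an orbit is the regulator (\S\ref{s:reg}).

The individual tools have precedents. Alternating traces of this kind underlie the trace of differential forms of Ang\'eniol \cite{angeniol} and Lipman \cite{lipman}. Lemma~\ref{l:inner} is the fact, familiar from those works and from Connes \cite{connes}, that inner derivations act trivially on Hochschild homology. The fixed point computation is of the type used by Dwork \cite{dwork} and Atiyah--Bott \cite{ab}. Lefschetz formulas for split tori in $p$-adic groups, without regulators, were studied by Deitmar \cite{deitmar}. Our contribution is the evaluation of the alternating trace as a sum of regulators.

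\section{Alternating Traces}\label{s:alt}

In this section $M$ is any $E$-Banach space with an orthonormal basis. We use the following facts about a compact operator $V$ on $M$, due to Serre \cite{serre}.
\begin{itemize}
\item $V$ has a trace. It satisfies $|\tr V|\le\|V\|$, and $\tr(CV)=\tr(VC)$ for continuous $C$.
\item The series $\det(1-zV)$ and $\det(1-zV)\sum_{n\ge0}z^nV^n$ are entire.
\item For $\rho>0$, the generalized eigenspaces with eigenvalues of absolute value at least $\rho$ have finite-dimensional sum. There is a projector $P_\rho$ onto this sum that is a limit of polynomials in $V$, and $\|V^n(1-P_\rho)\|=o(\rho^n)$.
\end{itemize}

Let $U_1,\dots,U_d$ be commuting continuous operators on $M$. A \emph{variation} is a tuple $D=(D(1),\dots,D(d))$ of continuous operators such that the operators $U_i+sD(i)$ commute modulo $s^2$, i.e.
\begin{equation}\label{e:variation}
[U_i,D(k)]+[D(i),U_k]=0\qquad\text{for all }i,k.
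\end{equation}
Variations form an $E$-vector space. We call $D$ \emph{inner} if there is a continuous operator $C$ with $D(i)=[U_i,C]$ for all $i$. Given variations $D_1,\dots,D_d$ and a compact operator $V$ commuting with the $U_i$, define
\[
\Phi(D_1,\dots,D_d;V)=\sum_{\sigma\in S_d}\sgn(\sigma)\tr\big(D_1(\sigma(1))\cdots D_d(\sigma(d))\,V\big).
\]
This is linear in each argument and continuous in $V$.

\begin{lemma}\label{l:inner}
If some $D_j$ is inner, then $\Phi(D_1,\dots,D_d;V)=0$.
\end{lemma}

\begin{proof}
We work in the tensor product of $\End(M)$ with the exterior algebra on symbols $\theta_1,\dots,\theta_d$. Put $\mathbf{U}=\sum_iU_i\theta_i$ and $\mathbf{D}_k=\sum_iD_k(i)\theta_i$. Then
\[
\tr(\mathbf{D}_1\cdots\mathbf{D}_dV)=\Phi(D_1,\dots,D_d;V)\,\theta_1\cdots\theta_d,
\]
and (\ref{e:variation}) says that $\mathbf{U}\mathbf{D}_k=-\mathbf{D}_k\mathbf{U}$. Suppose that $\mathbf{D}_j=\mathbf{U}C-C\mathbf{U}$, and let
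\[
W=\mathbf{D}_1\cdots\mathbf{D}_{j-1}\,C\,\mathbf{D}_{j+1}\cdots\mathbf{D}_d\,V.
\]
Moving $\mathbf{U}$ to the left in the first term and to the right in the second gives
\[
\mathbf{D}_1\cdots\mathbf{D}_dV=(-1)^{j-1}\mathbf{U}W-(-1)^{d-j}W\mathbf{U}.
\]
The element $W$ has degree $d-1$ and compact coefficients, so $\tr(W\mathbf{U})=(-1)^{d-1}\tr(\mathbf{U}W)$. The two traces therefore cancel.
\end{proof}

We deduce one lemma for each side of the trace formula.

\begin{lemma}\label{l:spectral}
Let $\tilde U_i=U_i+\sum_js_jD_j(i)$, for $i=1,\dots,d$, be commuting continuous operators on $M\otimes A$. Let $V$ be a continuous operator on $M$ that commutes with the $U_i$ and has image in a subspace $M'$ with finite basis $\varphi_1,\dots,\varphi_l$. Suppose that $V|_{M'}$ is upper triangular in this basis. Suppose also that there are lifts $\tilde\varphi_k\in M\otimes A$ of the $\varphi_k$, and elements $a_i,c_{ij}\in E$, such that
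\[
\tilde U_i\tilde\varphi_k\in a_i\Big(1+\sum_jc_{ij}s_j\Big)\tilde\varphi_k+\sum_{k'<k}A\tilde\varphi_{k'}\qquad\text{for all }i,k.
\]
Then $\Phi(D_1,\dots,D_d;V)=a_1\cdots a_d\,\det(c_{ij})\,\tr V$.
\end{lemma}

\begin{proof}
Choose continuous operators $C_j$ such that $Q=1+\sum_js_jC_j$ sends each $\varphi_k$ to $\tilde\varphi_k$. Replacing $\tilde U_i$ by $Q^{-1}\tilde U_iQ$ replaces $D_j(i)$ by $D_j(i)+[U_i,C_j]$. By Lemma~\ref{l:inner} this does not change $\Phi$, so we may assume that $\tilde\varphi_k=\varphi_k$.

Now $D_j(i)$ preserves $M'$ and is upper triangular there, with all diagonal entries equal to $a_ic_{ij}$. The operator $D_1(\sigma(1))\cdots D_d(\sigma(d))V$ has image in $M'$, so its trace may be computed on $M'$. This trace is $a_1\cdots a_d\prod_jc_{\sigma(j)j}\cdot\tr V$. Summing over $\sigma$ with signs gives the result.
\end{proof}

Suppose that $T$ acts on the right on a set, and that $\beta_1,\dots,\beta_d$ are $E$-valued functions on that set. We define
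\begin{equation}\label{e:w}
w_\beta(x)=\sum_{\sigma\in S_d}\sgn(\sigma)\prod_{j=1}^d\Big(\beta_j(xt_{\sigma(1)}\cdots t_{\sigma(j)})-\beta_j(xt_{\sigma(1)}\cdots t_{\sigma(j-1)})\Big).
\end{equation}

\begin{lemma}\label{l:torus}
Let $T'\subset T$ be a subgroup of finite index. Let $\beta_j\colon T\to E$ be functions and $\lambda_j'\colon T\to E$ homomorphisms such that each $\beta_j-\lambda_j'$ is invariant under $T'$. Then
\[
\sum_{x\in T/T'}w_\beta(x)=[T:T']\,\det(\lambda_j'(t_i)).
\]
\end{lemma}

\begin{proof}
Let $M$ be the space of functions $T/T'\to E$, and let $U_i$ be translation by $t_i$. Put $V=(U_1\cdots U_d)^{-1}$ and
\[
(D_j(i)\varphi)(x)=(\beta_j(xt_i)-\beta_j(x))\,\varphi(xt_i).
\]
If $C_j$ denotes multiplication by $\beta_j-\lambda_j'$, then
\[
D_j(i)=\lambda_j'(t_i)U_i+[U_i,C_j].
\]
So each $D_j$ is a variation, and Lemma~\ref{l:inner} gives $\Phi(D_1,\dots,D_d;V)=\det(\lambda_j'(t_i))\dim M$. On the other hand, the operator $\sum_\sigma\sgn(\sigma)D_1(\sigma(1))\cdots D_d(\sigma(d))V$ is multiplication by $w_\beta$. Its trace is the left side of the asserted formula.
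\end{proof}

\section{Derivatives of the Hecke Operators}\label{s:forms}

\subsection{Overconvergent Forms}

We return to the notation of \S\ref{s:general}, and recall the spaces of \cite{buzzard}, \cite{chenevier} and \cite{loeffler} in a convenient form.

Let $N$ and $\bN$ be the unipotent subgroups attached to the positive and negative roots. Put $N_0=N(\cO_p)$ and $B_0=T_0N_0$, and view characters of $T_0$ as characters of $B_0$. Let $T_m\subset T_0$ and $\bN_m\subset\bN(\cO_p)$ be the kernels of reduction modulo $p^m$. The group $J=\bN_mT_0N_0$ consists of the elements of $G(\cO_p)$ whose reduction modulo $p^m$ lies in the Borel subgroup.

Write $\bN$ as a product of root groups in a fixed order, divide the coordinates by $p^m$, and choose a $\Z_p$-basis of $\cO_p$. This identifies $\bN_m$ with $\Z_p^q$ for some $q$, and conjugation by elements of $T$ is linear in these coordinates. We put coordinates on $T_m$, a product of copies of $1+p^m\cO_p$, in the same way. A function on $\bN_m$ or $T_m$ is \emph{analytic} if it is given by a power series whose coefficients tend to $0$. We fix $m\ge1$ so large that $\kappa$ and the $\lambda_j$ are analytic on $T_m$.

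\begin{lemma}\label{l:analytic}
Let $k\in J$. For $\bn\in\bN_m$ write $k\bn=(k*\bn)\,b$ with $k*\bn\in\bN_m$ and $b\in B_0$. Then $\bn\mapsto k*\bn$ is an analytic map with coefficients in $\Z_p$. The $T_0$-component of $b$ is a constant times an analytic map $\bN_m\to T_m$ with coefficients in $\Z_p$.
\end{lemma}

\begin{proof}
Let $\bn$ be the universal point, defined over $R=\Z_p\langle Y_1,\dots,Y_q\rangle\otimes_{\Z_p}\cO_p$. Then $k\bn\equiv k\pmod{p^m}$. The big cell is an open subscheme of $G$, and $p$ lies in the Jacobson radical of $R$. So $k\bn$ is an $R$-point of the big cell, and its three components are congruent modulo $p^m$ to those of $k$.
\end{proof}

Let $X=G(F)\backslash G(\A)$, a compact space. We call a function $\varphi$ on $X$ analytic if $\bn\mapsto\varphi(x\bn)$ is analytic on $\bN_m$ for every $x$. Define
\[
M=\{\varphi\colon X\to E\text{ analytic}:\ \varphi(xkb)=\kappa(b)\varphi(x)\text{ for }k\in K,\ b\in B_0\}.
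\]
Define $\tilde M$ in the same way, with $A$ and $\tilde\kappa$ in place of $E$ and $\kappa$. For $t\in T^+$ and $f\in\mathcal{H}$ put
\[
(U_t\varphi)(x)=\sum_{n\in N_0/tN_0t^{-1}}\varphi(xnt),\qquad (f\varphi)(x)=\int_{G(\A^p)}f(g)\varphi(xg)\,dg.
\]
We have $U_tU_{t'}=U_{tt'}$ and $U_tf=fU_t$.

The group $KJ$ has finitely many orbits on $X$, with finite stabilizers. After replacing $K$ by a small open normal subgroup the stabilizers become trivial. Until \S\ref{s:spectral} we assume that \emph{$KJ$ acts freely on $X$}. By Lemma~\ref{l:analytic}, restriction to $x\bN_m$ for one $x$ in each orbit then identifies $M$ with a finite direct sum of Tate algebras $E\langle Y_1,\dots,Y_q\rangle$. In particular $M$ is a Banach space with an orthonormal basis, and its topology does not depend on the choice of the points $x$. The same holds for $\tilde M$.

\subsection{Weighted Hecke Operators}

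For $t\in T^+$ and $g\in G(\A^p)$ put
\[
B_t=T_0\cdot tN_0t^{-1},\qquad J_t=J\cap tJt^{-1}=\bN_mB_t,\qquad K_g=K\cap gKg^{-1}.
\]
Let $w\colon X\to E$ be analytic and right invariant under $KB_t$. Define an operator $V(w,t,g)$ by
\[
(V(w,t,g)\varphi)(x)=\sum_{n\in N_0/tN_0t^{-1}}\ \sum_{g'\in KgK/K}w(xn)\,\varphi(xntg').
\]
If $f_g$ is the characteristic function of $KgK$ divided by $\vol(K)$, then $V(1,t,g)=U_tf_g$.

\begin{lemma}\label{l:pieces}
The operator $V(w,t,g)$ is continuous on $M$ and on $\tilde M$, and it is compact if $t\in T^{++}$. It is a sum of operators $V_x$ indexed by the finite set $X/K_gJ_t$. For any representative $x$, the function $V_x\varphi$ is supported on $xKJ$ and satisfies
\begin{equation}\label{e:piece}
(V_x\varphi)(x\bn)=w(x\bn)\,\varphi(xtg\cdot t^{-1}\bn t)\qquad(\bn\in\bN_m).
\end{equation}
\end{lemma}

\begin{proof}
We treat $M$; the proof for $\tilde M$ is the same. The function $\Psi(y)=w(y)\varphi(ytg)$ is invariant under $K_g$ and transforms by $\kappa$ under $B_t$. Extending $\kappa$ trivially to $K$, we have
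\[
(V(w,t,g)\varphi)(y)=\sum_{c\in KB_0/K_gB_t}\kappa(c)^{-1}\Psi(yc).
\]
Define $V_x\varphi$ by the same sum, with $\Psi$ multiplied by the characteristic function of $xK_gJ_t$. This function is supported on $xKJ$ and transforms correctly under $KB_0$. The action is free and $KB_0\cap K_gJ_t=K_gB_t$, so only $c=1$ contributes at $y=x\bn$. This gives (\ref{e:piece}).

The map $\bn\mapsto t^{-1}\bn t$ is linear with matrix in $M_q(\Z_p)$. So (\ref{e:piece}) shows that $V_x$ is a continuous operator on $M$. If $t\in T^{++}$, this matrix is divisible by $p$. Substitution by it then sends monomials of degree $k$ to elements of norm at most $|p|^k$, and $V_x$ is compact.
\end{proof}

\subsection{A Trivialization}

Choose representatives for $X/KJ$. Every $x\in X$ can be written uniquely as $x=x_0\,k\,\bn\,t_0\,n$, with $x_0$ a representative, $k\in K$, $\bn\in\bN_m$, $t_0\in T_0$ and $n\in N_0$. Put $\beta_j(x)=\lambda_j(t_0)$. By Lemma~\ref{l:analytic} the function $\beta_j$ is analytic, and by construction
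\begin{equation}\label{e:beta}
\beta_j(xkt_0n)=\beta_j(x)+\lambda_j(t_0)\qquad(k\in K,\ t_0\in T_0,\ n\in N_0).
\end{equation}
Hence multiplication by $1+\sum_js_j\beta_j$ is an isomorphism $M\otimes A\to\tilde M$.

Assume that $t_1,\dots,t_d\in T^+$, and put $\tau=t_1\cdots t_d$. Under this isomorphism, the operator $U_{t_i}$ on $\tilde M$ becomes $U_{t_i}+\sum_js_jD_j(i)$, where
\begin{equation}\label{e:D}
(D_j(i)\varphi)(x)=\sum_{n\in N_0/t_iN_0t_i^{-1}}\big(\beta_j(xnt_i)-\beta_j(xn)\big)\,\varphi(xnt_i).
\end{equation}
Since the $U_{t_i}$ commute on $\tilde M$, each $D_j$ is a variation of $(U_{t_1},\dots,U_{t_d})$. From now on we write $\Phi(V)=\Phi(D_1,\dots,D_d;V)$ for these variations.

\begin{prop}\label{p:product}
Let $u\in\tau T^{++}$ and $g\in G(\A^p)$, and define $w_\beta\colon X\to E$ by (\ref{e:w}). Then
\[
\Phi(U_{u/\tau}f_g)=\tr V(w_\beta,u,g).
\]
\end{prop}

\begin{proof}
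For $t\in T^+$ the function $x\mapsto\beta_j(xt)$ is analytic, because $x\bn t=xt\cdot t^{-1}\bn t$. So $w_\beta$ is analytic. It is invariant under $KB_u$ by (\ref{e:beta}).

Consider the term $\sigma=1$, and put $t_{d+1}=u/\tau$. Let each $n_i$ run over $N_0/t_iN_0t_i^{-1}$. Then the elements $n$ defined by
\[
nu=n_1t_1\,n_2t_2\cdots n_{d+1}t_{d+1}
\]
run over $N_0/uN_0u^{-1}$. For $0\le j\le d$ we have $nt_1\cdots t_j\in n_1t_1\cdots n_jt_jN_0$. The functions $\beta_j$ are invariant under $N_0$, so iterating (\ref{e:D}) gives
\begin{multline*}
(D_1(1)\cdots D_d(d)\,U_{t_{d+1}}\varphi)(x)\\
=\sum_n\varphi(xnu)\prod_{j=1}^d\big(\beta_j(xnt_1\cdots t_j)-\beta_j(xnt_1\cdots t_{j-1})\big).
\end{multline*}
The same holds with the $t_i$ permuted. Replace $\varphi$ by $f_g\varphi$ and take the alternating sum.
\end{proof}

\section{Fixed Points}\label{s:fixed}

Fix $u\in T^{++}$ and $g\in G(\A^p)$. The coset $uJ$ is stable under conjugation by $J_u$. The next lemma is of a standard kind in the theory of Jacquet modules; compare \cite{casselman}.

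\begin{lemma}\label{l:conj}
For every $y\in uJ$ there is a $c\in J_u$ with $c^{-1}yc\in uT_0$. The coset $cT_0$ is unique.
\end{lemma}

\begin{proof}
Write $y=uk^{-1}$ with $k\in J$. By Lemma~\ref{l:analytic}, the map $\bn\mapsto k*(u^{-1}\bn u)$ is a contraction of $\bN_m\cong\Z_p^q$. Its fixed point $\bn$ satisfies $ku^{-1}\bn u\in\bn B_0$, that is, $\bn^{-1}y\bn\in uB_0$. Write $\bn^{-1}y\bn=nt$ with $n\in uN_0u^{-1}$ and $t\in uT_0$. The product
\[
n'=n\cdot tnt^{-1}\cdot t^2nt^{-2}\cdots
\]
converges in $uN_0u^{-1}$ and satisfies $ntn'=n't$. So $c=\bn n'$ has the required property.

For uniqueness, suppose that $t,t'\in uT_0$ and $c=\bn t_0n\in J_u$ satisfy $c^{-1}tc=t'$. Then
\[
\bn\,t_0\,n=tct'^{-1}=(t\bn t^{-1})(tt_0t'^{-1})(t'nt'^{-1}).
\]
The factorization in the big cell is unique, so $t$ commutes with $\bn$ and $t'$ commutes with $n$. Since $t,t'\in T^{++}$, this forces $\bn=n=1$.
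\end{proof}

Define
\[
X(u,g)=\{x\in X/K_g:\ xug\in xT_0K\}.
\]
The group $T$ acts on this set on the right. For $x\in X(u,g)$, write $xug=xt_0k$ with $t_0\in T_0$ and $k\in K$, and put $\gamma_p(x)=ut_0^{-1}$. This is well defined by freeness, and it is constant on $T$-orbits.

\begin{prop}\label{p:fixed}
The set $X(u,g)/T_0$ is finite, and
\[
\tr V(w,u,g)=\sum_{x\in X(u,g)/T_0}w(x)\,\frac{\kappa(u/\gamma_p(x))}{\Delta(\gamma_p(x))}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{l:pieces}, the function $V_x\varphi$ is supported on $xKJ$ and depends only on the restriction of $\varphi$ to $xugKJ$. So $\tr V_x=0$ unless $xug=xkk_p$ for some $k\in K$ and $k_p\in J$.

Suppose that this holds. Then $k_p$ is unique, and we put $y(x)=uk_p^{-1}\in uJ$. For $c\in J_u$ we have
\[
xcug=xug\cdot u^{-1}cu=xc\cdot k\cdot c^{-1}k_pu^{-1}cu,
\]
and therefore $y(xc)=c^{-1}y(x)c$. Moreover $x\in X(u,g)$ if and only if $y(x)\in uT_0$. By Lemma~\ref{l:conj}, the classes in $X/K_gJ_u$ with $xug\in xKJ$ are in bijection with $X(u,g)/T_0$. In particular the latter set is finite.

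Now let $x\in X(u,g)$. Write $xug=xt_0k$ and $t=\gamma_p(x)=ut_0^{-1}$. Formula (\ref{e:piece}) becomes
\[
(V_x\varphi)(x\bn)=\kappa(t_0)\,w(x\bn)\,\varphi(x\cdot t^{-1}\bn t).
\]
The map $\bn\mapsto t^{-1}\bn t$ is given by a matrix $L\in pM_q(\Z_p)$ with $\det(1-L)=\Delta(t)$. We compute the trace of $V_x$ in the basis of monomials of $E\langle Y_1,\dots,Y_q\rangle$. Substitution by $L$ preserves degrees, so only the constant term $w(x)$ of $w(x\bn)$ contributes to the diagonal entries. Hence
\[
\tr V_x=\kappa(t_0)\,w(x)\sum_{l\ge0}\tr(\Sym^lL)=\frac{\kappa(t_0)\,w(x)}{\det(1-L)}.\qedhere
\]
\end{proof}

\section{Computation of the Regulators}\label{s:reg}

\subsection{The Geometric Side}

\begin{prop}\label{p:geometric}
Assume that $t_1,\dots,t_d\in T^+$. For $u\in\tau T^{++}$ and $f\in\mathcal{H}$ we have
\[
\Phi(U_{u/\tau}f)=\sG(u,f).
\]
\end{prop}

\begin{proof}
By linearity we may take $f=f_g$. Propositions~\ref{p:product} and \ref{p:fixed} give
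\begin{equation}\label{e:sum}
\Phi(U_{u/\tau}f_g)=\sum_{x\in X(u,g)/T_0}w_\beta(x)\,\frac{\kappa(u/\gamma_p(x))}{\Delta(\gamma_p(x))}.
\end{equation}

We first sort the fixed points by conjugacy class. The set $X/K_g$ is the quotient by $K$ of the set of pairs $(x,g'K)$ with $x\in X$ and $g'K\subset KgK$. Lift $x$ to $(x_p,x^p)\in G(F_p)\times G(\A^p)$. The pair belongs to $X(u,g)$ exactly when there is a $\gamma\in G(F)$ with
\[
x_p^{-1}\gamma x_p\in uT_0,\qquad (x^p)^{-1}\gamma x^p\in g'K.
\]
By freeness $\gamma$ is unique. It determines $g'K$, and $\gamma_p(x)=\gamma_p$. Changing the lift of $x$ conjugates $\gamma$. For fixed $\gamma$ with centralizer $S$, the element $x_p$ runs over a single coset $\eta T$. We obtain a $T$-equivariant decomposition
\[
X(u,g)=\coprod_{\gamma\in\mathcal{C}(u)}X_\gamma,\qquad
X_\gamma=S(F)\backslash\big(T\times\{x^p:(x^p)^{-1}\gamma x^p\in KgK\}\big)/K.
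\]
The group $T_0\times K$ acts freely, so
\begin{equation}\label{e:count}
\#(X_\gamma/T_0)=\int_{S(F)\backslash(T\times G(\A^p))}f_g((x^p)^{-1}\gamma x^p)=\vol(S(F)\backslash S(\A))\,O_\gamma(f_g).
\end{equation}
This holds for every $u\in T^{++}$, and it shows that the sum defining $\sG(u,f)$ is finite.

Next we sum over one $T$-orbit $xT\subset X_\gamma$. The stabilizer of $x$ in $T$ is $\Gamma=S(F)\cap x^pK(x^p)^{-1}$, a subgroup of finite index in $\Gamma_S$. Thus $T'=\Gamma T_0$ has finite index in $T$, and $xT/T_0\cong T/T'$. Consider the function
\[
t\longmapsto\beta_j(xt)-\lambda_j^\gamma(t)
\]
on $T$. It is invariant under $\Gamma$, because $\Gamma$ fixes $x$ and $\lambda_j^\gamma$ vanishes on $p$-units. It is invariant under $T_0$ by (\ref{e:beta}). Lemma~\ref{l:torus} now gives
\[
\sum_{y\in xT/T_0}w_\beta(y)=\#(xT/T_0)\,\Reg(\gamma).
\]
Substituting this and (\ref{e:count}) into (\ref{e:sum}) proves the proposition.
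\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{s:spectral}

Both $\Reg(\gamma)$ and $\Reg(\pi)$ are additive in each $t_i$, and $T^+$ generates $T$. So we may assume that all $t_i$ lie in $T^+$.

The level $K$ is now arbitrary. Choose an open normal subgroup $K'\subset K$ such that $K'J$ acts freely on $X$, and form $\Phi$ on the space $M(K')$ of level $K'$. This space contains $M$ as a direct summand, and each $f\in\mathcal{H}$ maps $M(K')$ into $M$.

Write $\xi=\sum_kv_k\otimes f_k$, and choose $n_0$ such that $v_ku^{n_0}/\tau\in T^{++}$ for all $k$. For $n\ge n_0$ put
\[
V_n=\sum_kU_{v_ku^n/\tau}f_k=U_u^{n-n_0}V_{n_0}.
\]
Proposition~\ref{p:geometric} gives $\sG(u^n,\xi)=\Phi(V_n)$. The functional $\Phi$ is continuous, and $\det(1-zU_u)\sum_lz^lU_u^l$ is entire. This proves part 1.

For part 2, let $P_\rho$ be the projector of \S\ref{s:alt} for $U_u$ acting on $M$. It is the sum of the projectors $P_\pi$ onto the spaces $M_\pi$ with $|\delta_\pi(u)|\ge\rho$. These commute with the $U_t$ and with $\mathcal{H}$. If $\xi M_\pi=0$, then $P_\pi V_n=0$. Also $\|(1-P_\rho)V_n\|=o(\rho^n)$. Therefore
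\begin{equation}\label{e:split}
\sG(u^n,\xi)=\sum_{\pi\in\Pi}\Phi(P_\pi V_n)+o(\rho^n).
\end{equation}

Fix $\pi\in\Pi$. Choose a basis $\varphi_k$ of $M_\pi$ in which the commuting operators $\xi$ and $U_t$ are upper triangular. We claim that there are lifts $\tilde\varphi_k\in\tilde M$ such that
\begin{equation}\label{e:lifts}
U_t\tilde\varphi_k\in\delta_\pi(t)\Big(1+\sum_js_j\lambda_j^\pi(t)\Big)\tilde\varphi_k+\sum_{k'<k}A\tilde\varphi_{k'}\qquad(t\in T^+).
\end{equation}

Suppose first that $\pi$ is \'etale. The reduction map $\tilde M\to M$ is surjective, and $U_u$ is compact on both spaces. Passage to generalized eigenspaces of finite slope is exact, so $\tilde M_\pi\to M_\pi$ is surjective. Any lifts in $\tilde M_\pi$ satisfy (\ref{e:lifts}).

Suppose next that $\kappa$ is generic. The map $\iota(a)=a+\sum_js_j\partial_ja$ is a continuous ring homomorphism $E\to A$, and $\iota\circ\kappa=\tilde\kappa$. So $\varphi\mapsto\iota\circ\varphi$ is an $\iota$-semilinear map $M\to\tilde M$ that commutes with the $U_t$. The lifts $\tilde\varphi_k=\iota\circ\varphi_k$ satisfy (\ref{e:lifts}).

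In both cases Lemma~\ref{l:spectral} applies to $P_\pi V_n$, with $a_i=\delta_\pi(t_i)$ and $c_{ij}=\lambda_j^\pi(t_i)$. Since $\tr(P_\pi V_n)=\delta_\pi(u^n/\tau)\tr(\xi\mid M_\pi)$, we obtain
\[
\Phi(P_\pi V_n)=\tr(\xi\mid M_\pi)\,\delta_\pi(u)^n\,\Reg(\pi).
\]
Together with (\ref{e:split}), this proves Theorem~\ref{t:main}. \qed

\subsection{Proof of Theorem~\ref{t:hilbert}}\label{s:hilbert}

Let $G=D^*/F^*$. We identify $T$ with $F_p^*$ by $y\mapsto\diag(y,1)$, so that the positive root is the identity map and $\Delta(y)=\N_{F_p/\Q_p}(1-y)$. We apply Theorem~\ref{t:main} with
\[
d=r,\qquad u=p,\qquad \xi=f,\qquad \lambda_j=\ell_j|_{\cO_p^*},
\]
and with $t_i\in F_p^*$ equal to $p$ at $\fp_i$ and to $1$ elsewhere. By (\ref{e:hida}),
\begin{equation}\label{e:regpi}
\delta_\pi(p)=\alpha_\pi,\qquad \Reg(\pi)=e_1\cdots e_r\,\sL(\pi).
\end{equation}
It remains to show that $\sG(p^n,f)=e_1\cdots e_r\,c_n(f)$.

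\medskip
\noindent\emph{The conjugacy classes.} Let $\gamma\in D^*$ represent a class in $\mathcal{C}(p^n)$, and let $H=F(\gamma)$. Then $a=\gamma/\overline\gamma+\overline\gamma/\gamma$ satisfies (\ref{e:a}), and we have $H\cong H_a$ and $\gamma_p=\varepsilon_a$. Conversely, suppose that $a$ satisfies (\ref{e:a}) and that $H_a$ embeds in $D$. Then $\gamma=1+\varepsilon_a$ has $\gamma/\overline\gamma=\varepsilon_a$. By the Skolem--Noether theorem, its class is the only one giving rise to $a$.

\medskip
\noindent\emph{The volume.} The centralizer of $\gamma$ is $S=H^*/F^*$. We normalize the measure on $S(\A^p)$ so that the image of $\prod_{v\nmid p}\cO_{H,v}^*$ has volume $1$, and we define $O_a(f)=O_\gamma(f)$ with this measure. The image $W$ of $\prod_v\cO_{H,v}^*$ in $S(\A)$ then has volume $1$.

Let $c$ be the order of the kernel of the map from the class group of $F$ to that of $H$. The group $S(\A)/S(F)W$ has order $ch_H/h_F$, and $S(F)\cap W$ has order $c\,[\cO_H^*:\cO_F^*]$. By the analytic class number formula,
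\[
\vol(S(F)\backslash S(\A))=\frac{h_H}{h_F\,[\cO_H^*:\cO_F^*]}=2^{1-[F:\Q]}L(\chi_H,0).
\]

\noindent\emph{The regulator.} The map $y\mapsto y/\overline y$ identifies $S$ with the norm one torus of $H/F$. It identifies $\Gamma_S$ with the group of $p$-units of norm $1$, embedded in $T=F_p^*$ through $H_a\subset F_p$. The difference $\lambda_j^\gamma-\ell_j$ vanishes on $\cO_p^*$, so
\[
\lambda_j^\gamma=\ell_j+\sum_ic_{ij}\,o_i
\]
for some constants $c_{ij}$. The conditions $\lambda_j^\gamma(u_k)=0$ and the definition (\ref{e:gross}) give $\det(c_{ij})=\sR_p(H)$. Since $\log_pp=0$, we have $\lambda_j^\gamma(t_i)=e_ic_{ij}$. Hence
\[
\Reg(\gamma)=e_1\cdots e_r\,\sR_p(H).
\]

These three computations give $\sG(p^n,f)=e_1\cdots e_r\,c_n(f)$. In view of (\ref{e:regpi}), Theorem~\ref{t:hilbert} follows from Theorem~\ref{t:main}. \qed

\medskip
Finally we verify (\ref{e:levelone}). Suppose that $F$ has narrow class number one and that $O_\gamma(f)\ne0$, with $f$ the identity of level one. We can scale $\gamma$ so that it is integral of reduced norm $p^n$. Its reduced trace $b$ is then prime to $p$ and determined up to sign, which accounts for the factor $1/2$. We have $\varepsilon_a=p^n\mu_b^{-2}$.

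As in Eichler's trace formula, the product $\vol(S(F)\backslash S(\A))\,O_\gamma(f)$ counts the homothety classes of $\cO_F[\gamma]$-lattices in $H$, where a lattice with multiplier ring $\cO$ has weight $1/[\cO^*:\cO_F^*]$. This count is $\mathfrak{h}(b)$.

\end{document}
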